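\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\rO}{\mathrm{O}}
\newcommand{\ep}{\varepsilon}

\begin{document}

\title[Phase diagrams of 2-d birth-death processes]{Full classification of phase diagrams for two-dimensional birth-death processes with polynomial transition rates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In one dimension, the long-term behaviour of a continuous time Markov chain with polynomial transition rates can be read off from a few coefficients. We show that no such classification exists in the plane, and we determine exactly which phase diagrams occur there. A set $S\subseteq\R^k$ is the set of parameters at which some polynomial family of irreducible birth-death processes on $\N_0^2$ is recurrent if and only if $S$ is a $G_\delta$ set. Integer coefficients give exactly the effective $G_\delta$ sets. The same holds for non-explosivity, and in every higher dimension. The process can even be made implosive on $S$ and almost surely explosive off $S$. Consequently recurrence, positive recurrence, explosivity, exponential ergodicity, implosivity, certain absorption and existence of a quasi-stationary distribution are all undecidable for nearest neighbour chains in two dimensions, and no mechanically checkable Lyapunov criterion for recurrence or transience is complete. The proof makes the chain solve Diophantine equations by reading the fractional parts of non-integer powers along a curve.
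\end{abstract}

\maketitle

\section{Introduction}

Interacting populations, epidemics and chemical reactions are commonly modelled by continuous time Markov chains (CTMCs) whose transition rates are polynomials in the state \cite{AK15}. One first wants to know whether such a chain explodes, whether it is recurrent, and whether it approaches a stationary or quasi-stationary distribution (QSD).

For one-dimensional chains with bounded jumps, Xu, Hansen and Wiuf \cite{XHW} showed that four numbers, computed from the leading coefficients of the rates, decide explosivity, recurrence, positive recurrence, certain absorption and implosivity. For example, take a birth-death process (BDP) with birth rate $ax^R+bx^{R-1}+\cdots$ and death rate $a'x^R+b'x^{R-1}+\cdots$, where $a+a'>0$, and put
\begin{equation}\label{oned}
\alpha=a-a',\qquad \beta=b-b'-\tfrac12(a+a').
\end{equation}
The process is recurrent precisely when $\alpha<0$, or $\alpha=0$ and $\beta\le0$. If the coefficients are polynomials in a parameter $\theta\in\R$, then the recurrent phase is a finite union of intervals and points.

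Most models have more than one species, so the natural next goal is a classification in higher dimensions. This goal is raised in \cite{XHW}. After their Theorem~3.3, the authors also express the hope that polynomial rates continue to rule out an infinite series of critical transitions between recurrence and transience.

We show that both expectations fail for the simplest higher-dimensional chains, namely irreducible BDPs on $\N_0^2$. Such a process is given by four polynomials, the rates of a unit step to the right, to the left, up and down. We prove that \emph{every countable intersection of open sets is the recurrent phase of a family of such processes, and no other set is}. For instance, there is a family with integer coefficients that is positive recurrent when $\theta$ is irrational and explosive when $\theta$ is rational. No family has these two phases interchanged. Table~\ref{table} summarizes the contrast.

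\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|l|l|}
\hline
 & dimension $1$ (from \cite{XHW}) & dimension $\ge2$\\ \hline
Recurrent phase & semialgebraic & an arbitrary $G_\delta$ set\\ \hline
Non-explosive phase & semialgebraic & an arbitrary $G_\delta$ set\\ \hline
Transitions along a line & finitely many & can be dense\\ \hline
Deciding recurrence & inspect the coefficients & $\Pi^0_2$-complete\\ \hline
\end{tabular}
\smallskip
\caption{Polynomial families of irreducible BDPs.}\label{table}
\end{table}

\subsection*{Brief description of our approach}

Outside a finite set, our chain follows a list of rules, up to errors of summable probability. It travels outwards in a strip of bounded height around the curve $x=y^4$, and its height in the strip serves as a finite memory. If it leaves the strip, it falls to the $x$-axis and returns to the origin.

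A finite memory computes very little unless it has a rich input. Here the input is the lattice itself. A polynomial can single out the lattice points that are very close to an algebraic curve. Thus the chain can test whether $f(n)$ is nearly an integer, where $f$ is a sum of fractional powers and $n$ measures the progress along the strip. By Taylor's formula, a suitable pattern of successful tests can occur only if the gaps between the tests solve a given Diophantine system. By equidistribution, every solution does produce such a pattern.

To encode $S=\bigcap_aO_a$, we let the chain look twice for a proof that $\theta\in O_a$, first among short proofs and then among longer ones. It leaves the strip when only the second attempt succeeds. For each $a$ this can happen only finitely often, and it happens infinitely often exactly when $\theta\in S$.

\subsection*{Comparison with results in the literature}

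Positive results in the plane go back to Reuter's competition processes \cite{R61} and to the classification of homogeneous random walks in the quadrant \cite{FMM}. Lyapunov methods for inhomogeneous chains are developed in \cite{MP14,MPW}. Positive recurrence of weakly reversible mass-action networks was recently proved for two species \cite{AACLM} and in general \cite{CC,PDZ}. These results assume a special structure of the rates.

On the negative side, Gamarnik \cite{G02} proved that stability of homogeneous random walks in an orthant is undecidable. Soloveichik et al.\ \cite{SCWB} simulated register machines by stochastic reaction networks. Finkel, Haddad and Ye \cite{FHY} proved that decisiveness, a property closely tied to recurrence, is undecidable for Petri nets with polynomial weights. These constructions keep the control state of a machine in additional coordinates, which are not available to us. Almost sure termination of general probabilistic programs is $\Pi^0_2$-complete \cite{KK15}. Theorem~\ref{th-undec} shows that planar BDPs with polynomial rates already reach this complexity. We know of no earlier undecidability result for such processes, and of no earlier description of their phase diagrams.

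Some ingredients are borrowed. Keeping the total error probability of a simulation small is the device of \cite{SCWB,FHY}. Brown and Konieczny \cite{BK} used Taylor expansion of Hardy field functions, such as non-integer powers, to define multiplication in extensions of Presburger arithmetic. The reduction of Diophantine equations to diagonal quadratic systems is classical.

\subsection*{Scope and further questions}

Any general criterion in two or more dimensions must assume more than polynomial rates, bounded jumps and irreducibility. Our rates have very high degree and coefficients of both signs, and some of their jump probabilities tend to zero at infinity. The results therefore do not cover two-species mass-action networks, uniformly elliptic chains, or rates of low degree. We leave these classes open.

\subsection*{Outline}
Section~\ref{sec-prelim} fixes the setting. The results are stated in Section~\ref{sec-results}, applied in Section~\ref{sec-appl} and proved in Section~\ref{sec-proofs}. The appendix states the main external results that we use.

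\section{Preliminaries and assumptions}\label{sec-prelim}

Write $\N=\{1,2,\dots\}$ and $\N_0=\N\cup\{0\}$. The maximum norm is $|\cdot|$, and $\|t\|$ is the distance from $t\in\R$ to the nearest integer.

Let $\Omega$ consist of the $d$ coordinate unit vectors of $\Z^d$ and their negatives. A \emph{family} in dimension $d$ with parameter $\theta\in\R^k$ is a collection of rates $\lambda_\omega(z;\theta)$, $\omega\in\Omega$, such that:

\medskip
\noindent($\mathbf{A1}$) Each $\lambda_\omega$ is a real polynomial in $(z,\theta)$.

\smallskip
\noindent($\mathbf{A2}$) For all $z\in\N_0^d$ and $\theta\in\R^k$, the rate $\lambda_\omega(z;\theta)$ is positive if $z+\omega\in\N_0^d$, and zero otherwise.
\medskip

For each $\theta$, let $Y_t$ be the minimal CTMC on $\N_0^d$ that jumps from $z$ to $z+\omega$ at rate $\lambda_\omega(z;\theta)$. It is irreducible by ($\mathbf{A2}$). We write $\Lambda=\sum_\omega\lambda_\omega$ for the total rate, $J_n$ for the jump times, $\zeta=\sup_nJ_n$ for the life time, and $\tau_F$ for the hitting time of a set or state $F$.

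The process is \emph{non-explosive} if $\zeta=\infty$ a.s. It is \emph{implosive} if $\sup_z\E_z\tau_o<\infty$ for every state $o$ \cite{MP14}. Implosivity implies positive recurrence, and recurrence implies non-explosivity.

The \emph{absorbed process} is $Y_t$ stopped at $\tau_0$. It has \emph{certain absorption} if $\tau_0<\infty$ a.s.\ from every state. A QSD is a probability measure $\pi$ on $\N_0^d\setminus\{0\}$ with $\bP_\pi(Y_t\in\cdot\mid\tau_0>t)=\pi$ for all $t$. A stationary distribution or QSD is \emph{uniformly exponentially ergodic} if the law, respectively the conditional law, of $Y_t$ converges to it in total variation at an exponential rate, uniformly in the initial distribution.

A \emph{$G_\delta$ set} is an intersection $S=\bigcap_{a\in\N}O_a$ of open sets. It is \emph{effective} if an algorithm enumerates pairs $(a,V)$, with $V$ an open box with rational vertices, such that $O_a$ is the union of the boxes paired with $a$. A set of integers is $\Pi^0_2$ if it has the form $\{i\colon\forall a\,\exists j\ C(i,a,j)\}$ with $C$ decidable. It is \emph{$\Pi^0_2$-complete} if, in addition, every $\Pi^0_2$ set reduces to it by a computable map. In that case neither the set nor its complement is recursively enumerable (r.e.).

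\section{Phase diagrams for dynamical properties}\label{sec-results}

\subsection{Recurrence and explosivity}

\begin{theorem}\label{th-main}
Let $d\ge2$, $k\ge1$ and $S\subseteq\R^k$. The following are equivalent.
\begin{enumerate}
\item[(i)] $S$ is a $G_\delta$ set.
\item[(ii)] Some family in dimension $d$ is recurrent exactly for $\theta\in S$.
\item[(iii)] Some family in dimension $d$ is non-explosive exactly for $\theta\in S$.
\item[(iv)] Some family in dimension $d$ is implosive for $\theta\in S$ and satisfies $\sup_z\E_z\zeta<\infty$ for $\theta\notin S$.
\end{enumerate}
The equivalence also holds if $S$ is required to be effective in (i) and the families are required to have integer coefficients. In both versions, the degree of the rates can be bounded by a constant depending only on $k$.
\end{theorem}

For $d=1$, the sets in (ii) and (iii) are semialgebraic by \cite[Theorems~3.1 and 3.3]{XHW}, since $R$ and the numbers in \eqref{oned} are semialgebraic functions of $\theta$. So the condition $d\ge2$ is sharp.

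\subsection{Ergodicity, certain absorption and QSDs}

\begin{theorem}\label{th-qsd}
For $d=2$, the family in Theorem~\ref{th-main}(iv) can be chosen with the following further properties, in both versions of the theorem.
\begin{enumerate}
\item[(i)] If $\theta\in S$, then $Y_t$ has a uniformly exponentially ergodic stationary distribution. The absorbed process has certain absorption and a unique QSD, which is uniformly exponentially ergodic.
\item[(ii)] If $\theta\notin S$, then the absorbed process has neither certain absorption nor a QSD.
\end{enumerate}
\end{theorem}

\subsection{Undecidability}

\begin{theorem}\label{th-undec}
There are a $\Pi^0_2$-complete set $T\subseteq\N$ and a family in dimension two, with integer coefficients and one parameter, that has all the properties in Theorems~\ref{th-main}(iv) and \ref{th-qsd} for a set $S$ with $S\cap\N=T$.

Hence, for BDPs on $\N_0^2$ whose rates are integer polynomials of a fixed bounded degree, no algorithm decides any of the following: explosivity, recurrence, positive recurrence, exponential ergodicity, implosivity, certain absorption, existence of a QSD. For recurrence and non-explosivity, $\Pi^0_2$ is the exact complexity.
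\end{theorem}

\section{Applications}\label{sec-appl}

\subsection{Infinite series of critical transitions}

\begin{example}
The set $\{\theta>0\colon\sin(1/\theta)>0\}$ is an effective $G_\delta$ set. So a planar family with integer coefficients can alternate infinitely often between intervals of implosion and intervals of explosion as $\theta\downarrow0$. This disproves the hope expressed in \cite{XHW}.
\end{example}

\begin{example}
The irrational numbers form an effective $G_\delta$ set, which gives the family mentioned in the introduction. By Baire's theorem $\Q$ is not a $G_\delta$ set. Hence no family, in any dimension, is recurrent exactly at the rationals.
\end{example}

\begin{example}
Identify $\R^2$ with $\mathbb{C}$, and let $p_0=0$ and $p_{a+1}=p_a^2+\theta$. The Mandelbrot set is $\bigcap_a\{\theta\colon|p_a(\theta)|<3\}$. It is therefore the recurrent phase of a planar family with integer coefficients.
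\end{example}

\subsection{Limits of the Lyapunov-Foster method}

An irreducible CTMC is recurrent or transient according to which kind of Lyapunov function it admits \cite{MP14,MPW}. In practice, one has to describe the function and prove its drift inequality. Call a criterion \emph{checkable} if it applies to a process exactly when there is a finite certificate that a fixed algorithm accepts. An example is the existence of a Lyapunov function whose drift inequality is provable in a fixed sound, recursively axiomatized theory.

\begin{corollary}
Every valid checkable criterion for recurrence fails to apply to some implosive planar BDP with integer polynomial rates. Every valid checkable criterion for transience fails to apply to some a.s.\ explosive one.
\end{corollary}

\begin{proof}
Otherwise the set $T$ in Theorem~\ref{th-undec}, or its complement, would be r.e.
\end{proof}

\section{Proofs}\label{sec-proofs}

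The main work is the following construction.

\begin{proposition}\label{pro-main}
Let $S\subseteq\R^k$ be an effective $G_\delta$ set. There is a family in dimension two with integer coefficients such that:
\begin{enumerate}
\item[(i)] for $\theta\in S$, the process is implosive and $\inf_F\sup_z\E_z\tau_F=0$, where $F$ ranges over finite sets;
\item[(ii)] for $\theta\notin S$, we have $\sup_z\E_z\zeta<\infty$.
\end{enumerate}
\end{proposition}

We prove it in Subsections~\ref{ss-legal}--\ref{ss-end}. The construction is the same for all $\theta$, and we analyse it for a fixed $\theta$. Positive constants $c,C$, implied constants and the meaning of `large' may depend on $\theta$ and on the fixed data of the construction.

\subsection{Reduction to legal paths}\label{ss-legal}

Consider a BDP on $\N_0^2$ satisfying ($\mathbf{A2}$). Suppose that at each state outside a finite set $F_0$ some of the jumps are declared \emph{legal}. A \emph{legal path} is a sequence of consecutive legal jumps, so it ends if it enters $F_0$. Let $p(z)$ be the probability that the jump from $z$ is not legal.

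\begin{lemma}\label{le-legal}
Assume that $\sum_z1/\Lambda(z)<\infty$, that $\sum_{z\notin F_0}p(z)<\infty$, and that no legal path visits a state twice.
\begin{enumerate}
\item[(i)] If there is no infinite legal path, then $Y_t$ is implosive and $\inf_F\sup_z\E_z\tau_F=0$.
\item[(ii)] If for every finite $F$ there is a state from which no legal path meets $F$, then $\sup_z\E_z\zeta<\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $F\supseteq F_0$ be non-empty and finite with $\sum_{z\notin F}p(z)\le1/2$, and start at $z\notin F$. Up to the first illegal jump, each state is visited at most once. So the first illegal jump is made from $z'$ with probability at most $p(z')$. Hence, with probability at least $1/2$, all jumps before $\tau_F$ are legal. On this event the chain does not return to $z$ before $\tau_F$. The expected number of visits to $z$ before $\tau_F$ is therefore at most $2$, from any initial state, and
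\begin{equation}\label{green}
\sup_{z'}\E_{z'}(\tau_F\wedge\zeta)\le2\sum_{z\notin F}1/\Lambda(z).
\end{equation}

In case (i), the jump chain hits $F$ with probability at least $1/2$ from every state. By L\'evy's zero-one law it hits $F$ a.s., so the chain is recurrent and $\zeta=\infty$. The right side of \eqref{green} tends to $0$ as $F$ grows. In case (ii), the chain avoids $F$ with positive probability from some state, so it is transient.

Fix $F$ and a state $o$. Count the visits to $F$ before $\tau_o$ in case (i), and all visits to $F$ in case (ii). Since $F$ is finite, the mean of this number is bounded uniformly in the initial state. Each visit contributes one holding time in $F$ and at most one excursion outside $F$. Both have bounded mean, the latter by \eqref{green}. This bounds $\E_z\tau_o$ in case (i) and $\E_z\zeta$ in case (ii).
\end{proof}

\subsection{A Diophantine description of $S$}

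Taking finite intersections, we may assume $O_1\supseteq O_2\supseteq\cdots$. Then
\[
A=\{a\in\N\colon\theta\in O_a\}
\]
equals $\N$ if $\theta\in S$, and is finite otherwise. By compactness, the set of $(a,b,p)\in\N\times\N\times\Z^k$ with $\{\theta'\colon|b\theta'-p|\le4\}\subseteq O_a$ is r.e. By Proposition~\ref{app-dprm}, it is the projection of the set of integer zeros $v=(a,b,p,\dots)$ of an integer polynomial $D$.

We call such a zero $v$ a \emph{certificate for $a$}. Its \emph{height} is $|v|\ge a$, and its \emph{misfit} is $|b\theta-p|$. Clearly
\begin{equation}\label{cert}
a\text{ has a certificate of misfit}\le4\ \Longrightarrow\ a\in A\ \Longrightarrow\ a\text{ has a certificate of misfit}\le\tfrac12 .
\end{equation}
For $\mu\in\{1,3\}$, consider the following system in integer unknowns $v$, $P\in\Z^k$ and $Q\in\Z$:
\begin{equation}\label{system}
D(v)=0,\qquad b^2\le Q,\qquad|bP-Qp|\le\mu Q .
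\end{equation}
Later, $P/Q$ will approximate $\theta$.

A polynomial is \emph{diagonal} if it has the form $E(s)=\sum_{i=1}^m(\xi_is_i+\eta_is_i^2)$ with $\xi_i,\eta_i\in\Z$. A vector $s\in\Z^m$ is \emph{ordered} if $0\le s_1\le\dots\le s_m$.

\begin{lemma}\label{le-normal}
There are integers $m,\nu\ge2$, a finite system of equations $E(s)=c_E$ with $E$ diagonal and $c_E\in\Z$, and an integer linear map $s\mapsto(v,P,Q)$, such that:
\begin{enumerate}
\item[(i)] every ordered solution $s$ is mapped to a solution of \eqref{system} of norm at most $s_m$;
\item[(ii)] for $T\ge2$, every solution of \eqref{system} of norm at most $T$ is the image of an ordered solution with $s_m\le T^\nu$.
\end{enumerate}
The numbers $m,\nu$ and the number of equations can be taken the same for both values of $\mu$.
\end{lemma}

\begin{proof}
Write each unknown as a difference of two non-negative unknowns, and turn the inequalities into equations with non-negative slack variables. Build up the monomials by introducing a new unknown for each product of two unknowns. Replace each equation $t_3=t_1t_2$ by $t_4=t_1+t_2$ and $2t_3=t_4^2-t_1^2-t_2^2$. This gives diagonal equations in non-negative unknowns $t_j$. In (ii), all $t_j$ can be chosen polynomially bounded in $T$.

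Now put $s_0=0$ and $t_j=s_{2j-1}-s_{2j-2}$, and impose $s_{2j}-2s_{2j-1}+s_{2j-2}=0$. Then $s$ is ordered exactly when all $t_j\ge0$, and
\[
2t_j^2=s_{2j}^2-2s_{2j-1}^2+s_{2j-2}^2 .
\]
After multiplication by $2$, the equations are diagonal in $s$. The value of $\mu$ affects only their coefficients.
\end{proof}

Let $L$ be the number of equations plus $k+2$. Fix the constants
\begin{gather*}
\mu_1=1,\quad h_1=12,\quad w_1=\nu(h_1+1)+1,\\
\mu_2=3,\quad h_2=2w_1+4,\quad w_2=\nu(h_2+1)+1,\\
B=3w_2,\qquad K=2+L(m-1),
\end{gather*}
and a prime $q>200BK^2$. Choose $K-2$ integers $e\in[q/4,q/2]$ at mutual distance at least $q/(8K)$.

\subsection{Equidistribution}

For real $n\ge1$, define
\[
u=n^{1/q},\qquad g(n)=n^{2-B/q},\qquad\ep(n)=g''(n).
\]
Then $\ep$ is a constant multiple of $u^{-B}$, and $u^{-B}\le\ep\le2u^{-B}$. We call the $K-2$ functions $u^e$ \emph{registers}. They vary slowly, and their role is to carry a real number modulo one from one value of $n$ to a nearby one.

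For even $t\in\N$, the integers in $[t^{25},(t+2)^{25})$ form an \emph{epoch}. The point $(t+1)^{25}$ divides it into a first and a second \emph{half}. For a given epoch, we write
\[
N=t^{25},\qquad U=N^{1/q},\qquad\ep_*=\ep(N).
\]
Each half has length at least $25N^{24/25}$. Since $q/25>8B$,
\begin{equation}\label{slow}
n/N=1+\rO(N^{-1/25})=1+\rO(U^{-8B})\qquad\text{for }N\le n\le(t+2)^{25}.
\end{equation}

\begin{lemma}\label{le-equi}
Let $\varphi_1,\dots,\varphi_K$ be $g$, $g'$ and the registers. For large $N$, every set $I\subseteq[N,2N]$ of $\lfloor N^{24/25}\rfloor$ consecutive integers has the following property. For all $y_1,\dots,y_K\in\R$, some $n\in I$ satisfies $\|\varphi_j(n)-y_j\|\le U^{-3B}$ for every $j$.
\end{lemma}

\begin{proof}
Each $\varphi_j$ is a non-zero multiple of a power $n^{\gamma_j}$. The exponents $\gamma_j$ lie in $[1/4,2)\setminus\{1\}$ and differ from each other by at least $1/(8K)$.

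Let $H=\lfloor N^{1/(50K)}\rfloor$, let $\kappa\in\Z^K$ with $0<|\kappa|\le H$, and put $\varphi=\sum_j\kappa_j\varphi_j$. Among the indices with $\kappa_j\ne0$, the one with the largest $\gamma_j$ dominates $\varphi'''$. So on $[N,2N]$ we have $c\lambda\le|\varphi'''|\le C\lambda$, where
\[
\lambda=|\kappa_j|N^{\gamma_j-3}\in[N^{-11/4},N^{-1/2}].
\]
Proposition~\ref{app-vdc} gives
\[
\Bigl|\frac1{\#I}\sum_{n\in I}\exp(2\pi\mathrm{i}\varphi(n))\Bigr|\le C\bigl(N^{-1/12}+N^{-12/25+11/24}\bigr)\le CN^{-13/600}.
\]
By Proposition~\ref{app-etk}, the points $(\varphi_j(n))_j$, $n\in I$, have discrepancy $\rO(N^{-1/(50K)})$ modulo one. The target set contains a box of volume $U^{-3BK}\ge N^{-3/(200K)}$. For large $N$ this exceeds the discrepancy.
\end{proof}

\subsection{Two scans}\label{ss-scan}

We now describe two finite programs that look for certificates.

A \emph{test} is a pair $(f,\delta)$, where $\delta\ge2$ is an integer and $f$ is a Laurent polynomial in $u$ with coefficients in $\Q[\theta]$. We require the leading coefficient of $f$ to be a non-zero rational number, and the leading exponent to lie in $(0,2q)\setminus\{q\}$. At $n\in\N$, the test is
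\[
\emph{open}\ \text{ if }\|f(n)\|\le u^{-\delta-1},\qquad\emph{shut}\ \text{ if }\|f(n)\|\ge u^{-\delta+1},\qquad\emph{ajar}\ \text{ otherwise}.
\]
The third case allows for the gradual change of polynomial rates between the first two.

Scan~1 uses $(\mu,h,w)=(\mu_1,h_1,w_1)$, and scan~2 uses $(\mu,h,w)=(\mu_2,h_2,w_2)$. Each scan has $L$ \emph{conditions} $(E_\ell,\rho_\ell,\delta_\ell)$, consisting of a diagonal polynomial, a function of $n$ and an integer. They are:
\begin{itemize}
\item $(E,\ c_E\,\ep,\ B+3)$ for each equation in Lemma~\ref{le-normal};
\item $(Q,\ u^h\ep,\ B-3)$, and $(P_j,\ \theta_ju^h\ep,\ B-3)$ for $j=1,\dots,k$;
\item $(a,\ u,\ B+3)$ for scan~1, and $(a,\ u,\ B+7)$ for scan~2.
\end{itemize}
Here $Q$, $P_j$ and $a$ are regarded as linear forms in $s$. The scan will look for an ordered $s$ that makes all the numbers
\[
\Delta_\ell(s)=\|\ep_*E_\ell(s)-\rho_\ell(N)\|
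\]
small.

Write $E_\ell(s)=\sum_i(\xi_{\ell,i}s_i+\eta_{\ell,i}s_i^2)$. Label the registers as $\sigma_{\ell,i}$, with $1\le\ell\le L$ and $1\le i<m$. Put $\sigma_{\ell,0}=0$, $\sigma_{\ell,m}=-\rho_\ell$, and
\[
f_{\ell,i}=\xi_{\ell,i}\,g'+2\eta_{\ell,i}\,g+\sigma_{\ell,i}-\sigma_{\ell,i-1},\qquad1\le i\le m .
\]
The scan has $m+1$ \emph{stages} of $L$ tests each, and one further test:
\begin{itemize}
\item stage $0$ consists of $(g,2B)$ and $L-1$ copies of $(g',2B)$;
\item stage $i\ge1$ consists of $(f_{\ell,i},\delta_\ell)$ for $\ell=1,\dots,L$;
\item the \emph{timer} is $(g'-u^w\ep,\ B-2)$.
\end{itemize}
These are indeed tests. Every $f_{\ell,i}$ contains a register, and $\theta$ occurs only with a negative power of $u$.

Let $M=(m+1)L$, and list the tests of the stages in order as $\mathcal T_0,\dots,\mathcal T_{M-1}$. The state of the scan is a \emph{level} in $\{0,\dots,M\}$. For each successive $n$, it executes these instructions in the stated order:
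\begin{enumerate}
\item[(S1)] $j\to j+1$ on $\mathcal T_j$, for $j=0,\dots,M-1$;
\item[(S2)] $j\to j-1$ on the timer, for $j=M-1,\dots,1$;
\item[(S3)] $j\to j-1$ unconditionally, for those $j=M-1,\dots,1$ not divisible by $L$.
\end{enumerate}
An instruction $j\to j'$ has no effect unless the current level is $j$. At level $j$, it must be carried out if its test is open, must not be if the test is shut, and may or may not be if the test is ajar. Thus a scan has many possible \emph{runs}.

After (S3) the level is a multiple of $L$. An open timer resets every level other than $M$ to $0$. Level $M$ is never left. We consider runs through one half of an epoch, started at level $0$. A run \emph{succeeds} if it reaches level $M$.

\begin{lemma}\label{le-scan}
For large $N$, the following hold for either scan and either half.
\begin{enumerate}
\item[(i)] If some run succeeds, then there is an ordered $s$ with $s_m\le2U^w$ and $\Delta_\ell(s)\le U^{-\delta_\ell+2}$ for all $\ell$.
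\item[(ii)] If there is an ordered $s$ with $s_m\le U^w/2$ and $\Delta_\ell(s)\le U^{-\delta_\ell-2}$ for all $\ell$, then every run succeeds.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $n_0$ and $n_0+s'$ be integers in the epoch with $0\le s'\le2U^w$. By Taylor's formula and \eqref{slow}, up to errors $\rO(U^{-7B})$,
\[
g'(n_0+s')=g'(n_0)+s'\ep_*,\qquad g(n_0+s')=g(n_0)+s'g'(n_0)+\tfrac12s'^2\ep_* .
\]
Also $\sigma_{\ell,i}(n_0+s')=\bar\sigma_{\ell,i}+\rO(U^{-7B})$, where $\bar\sigma_{\ell,i}=\sigma_{\ell,i}(n_0)$ for $i<m$, and $\bar\sigma_{\ell,m}=-\rho_\ell(N)$. For the registers this holds because their derivatives are $\rO(N^{-1/2})$.

Suppose that
\begin{equation}\label{start}
\|g(n_0)\|\le U^{1-2B},\qquad\|g'(n_0)\|\le U^{1-2B}.
\end{equation}
Since $B\ge w+11$, we obtain, modulo one,
\begin{align}
f_{\ell,i}(n_0+s')&\equiv\ep_*(\xi_{\ell,i}s'+\eta_{\ell,i}s'^2)+\bar\sigma_{\ell,i}-\bar\sigma_{\ell,i-1}+\rO(U^{-B-10}),\label{key}\\
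(g'-u^w\ep)(n_0+s')&\equiv\ep_*(s'-U^w)+\rO(U^{-B-10}).\label{timer}
\end{align}
As $4\le w<B$, formula \eqref{timer} shows that the timer is shut for $s'\le U^w/2$ and open for $s'=\lceil U^w\rceil$.

(i) Let $n_m$ be the value of $n$ at which the run reaches level $M$. If the timer is open at some earlier $n$ of this half, discard the run up to and including the last such $n$. The remaining run starts at level $0$. For $0\le i\le m$, let $n_i$ be the first $n$ at which it reaches level $(i+1)L$. Then $n_0\le\dots\le n_m$.

Just before $n_i$, the level is a multiple of $L$ below $(i+1)L$, so it is at most $iL$. Hence no test of stage $i$ is shut at $n_i$. In particular, \eqref{start} holds. The timer is not open in $[n_0,n_m)$, so $n_m-n_0\le\lceil U^w\rceil$.

Put $s_i=n_i-n_0$, and sum \eqref{key} with $s'=s_i$ over $i=1,\dots,m$. The registers cancel. Since $\delta_\ell\le B+7$,
\[
\Delta_\ell(s)\le mU^{1-\delta_\ell}+\rO(U^{-B-10})\le U^{2-\delta_\ell}.
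\]

(ii) By Lemma~\ref{le-equi}, there is an $n_0$ among the first $\lfloor N^{24/25}\rfloor$ integers of the half for which the numbers
\[
g(n_0),\qquad g'(n_0),\qquad\sigma_{\ell,i}(n_0)+\ep_*\sum_{j\le i}(\xi_{\ell,j}s_j+\eta_{\ell,j}s_j^2)\quad(1\le\ell\le L,\ 1\le i<m)
\]
are all within $U^{-3B}$ of integers. Then $n_0+s_m$ lies in the same half, \eqref{start} holds, and the tests of stage $0$ are open at $n_0$.

By \eqref{key}, $\|f_{\ell,i}(n_0+s_i)\|$ is $\rO(U^{-B-10})$ for $i<m$, and is at most $\Delta_\ell(s)+\rO(U^{-B-10})$ for $i=m$. So all tests of stage $i$ are open at $n_0+s_i$. The timer is shut throughout $[n_0,n_0+s_m]$. Put $s_0=0$. By induction on $i$, every run has level at least $(i+1)L$ after (S1) at $n_0+s_i$, and keeps at least this level up to $n_0+s_m$. For $i=m$, this is success.
\end{proof}

The last condition of each scan ties the index $a$ to the epoch. Write $\chi(a)=\|a\ep_*-U\|$.

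\begin{lemma}\label{le-cert}
For large $N$, the following hold.
\begin{enumerate}
\item[(a)] If a run of scan~1 succeeds, then some $a$ with $\chi(a)\le U^{-B-1}$ has a certificate of misfit at most $2$ and height at most $2U^{w_1}$.
\item[(b)] If some $a$ with $\chi(a)\le U^{-B-5}$ has a certificate of misfit at most $1/2$ and height at most $U^5$, then every run of scan~1 succeeds.
\item[(c)] If a run of scan~2 succeeds, then some $a$ with $\chi(a)\le U^{-B-5}$ has a certificate of misfit at most $4$.
\item[(d)] If some $a$ with $\chi(a)\le U^{-B-9}$ has a certificate of misfit at most $2$ and height at most $U^{w_1+1}$, then every run of scan~2 succeeds.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a) and (c), take $s$ from Lemma~\ref{le-scan}(i). The last condition gives the bound on $\chi(a)$. In all other conditions,
\[
\ep_*|E_\ell(s)|+|\rho_\ell(N)|=\rO(U^{2w-B})\to0,
\]
so the distance to the nearest integer is the absolute value. Dividing by $\ep_*\ge U^{-B}$ gives
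\[
|E(s)-c_E|\le U^{-1},\qquad|Q-U^h|\le U^5,\qquad|P-\theta U^h|\le U^5 .
\]
Thus $s$ solves the equations exactly. By Lemma~\ref{le-normal}(i), it yields a solution of \eqref{system} with $|v|\le2U^w$. Since $b\le\sqrt Q\le2U^{h/2}$ and $h\ge12$,
\[
|b\theta-p|\le|bP/Q-p|+b\,|\theta-P/Q|\le\mu+\rO(U^{5-h/2})\le\mu+1 .
\]

In (b) and (d), the given certificate $v$ has misfit at most $\mu-1/2$ and height at most $U^{h/2-1}$. Obtain $Q$ and $P$ by rounding $U^h$ and $\theta U^h$. Then $b^2\le Q$ and
\[
|bP/Q-p|\le\mu-\tfrac12+\rO(U^{-h/2})\le\mu .
\]
So $(v,P,Q)$ solves \eqref{system}, and its norm is at most $U^{h+1}$. Lemma~\ref{le-normal}(ii) gives an ordered $s$ with $s_m\le U^{w-1}$. We have $\Delta_\ell(s)=0$ for the equations, $\Delta_\ell(s)\le\ep_*/2\le U^{-B}$ for $Q$ and the $P_j$, and $\Delta_\ell(s)=\chi(a)$ for the last condition. Hence Lemma~\ref{le-scan}(ii) applies.
\end{proof}

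In each epoch, we run scan~1 in the first half. If it fails, we run scan~2 in the second half. The epoch is \emph{fatal} for the run if scan~1 fails and scan~2 succeeds.

\begin{lemma}\label{le-fatal}
If $\theta\in S$, then infinitely many epochs are fatal for every run. If $\theta\notin S$, then no sufficiently late epoch is fatal for any run.
\end{lemma}

\begin{proof}
Let $\theta\notin S$, so that $A$ is finite. By \eqref{cert}, for large $N$ every $a\in A$ has a certificate of misfit at most $1/2$ and height at most $U^5$. Suppose that a run of scan~2 succeeds. By Lemma~\ref{le-cert}(c) and \eqref{cert}, some $a\in A$ has $\chi(a)\le U^{-B-5}$. By Lemma~\ref{le-cert}(b), every run of scan~1 in that epoch succeeds. So the epoch is not fatal.

Let $\theta\in S$, and let $a$ be large. By \eqref{cert}, $a$ has a certificate of misfit at most $2$. Let $H\ge a$ be the least height of such a certificate, and put $V=H^{1/(w_1+1)}$.

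The function $u-a\ep$ increases by at least $2$ as $u$ goes from $V$ to $V+2$, so it takes an integer value there. For $u\in[V,V+3]$ we have $a\ep\le1$. By \eqref{slow}, both $u$ and $u-a\ep$ change by $\rO(V^{1-8B})$ over an epoch in this range, uniformly in $a$. Hence there is an epoch with
\[
V\le U\le V+3,\qquad\chi(a)\le U^{-B-9}.
\]
In this epoch, $2U^{w_1}<H\le U^{w_1+1}$. By Lemma~\ref{le-cert}(d), every run of scan~2 succeeds.

Suppose that a run of scan~1 succeeds, and let $a'\le2U^{w_1}$ be given by Lemma~\ref{le-cert}(a). Then $\|(a-a')\ep_*\|\le2U^{-B-1}$ and $|a-a'|\ep_*<1/2$, which forces $a'=a$. So $H\le2U^{w_1}$, a contradiction. The epoch is therefore fatal for every run. Letting $a\to\infty$ gives infinitely many such epochs.
\end{proof}

\subsection{The transition rates}\label{ss-rates}

Write states as $(x,y)$, and put $r=1+x+y$. \emph{Block} $n$ consists of the columns $n^4\le x<(n+1)^4$. In block $n$, \emph{lane} $\ell\in\Z$ is the row $y=n-\ell$. Thus $\ell\to\ell+1$ is a jump down, and $\ell\to\ell-1$ is a jump up.

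Identify level $j$ of scan~1 with lane $M+1-j$, and level $j$ of scan~2 with lane $M+2+j$. Lanes $1,\dots,2M+1$ form the \emph{track}. Success of scan~1 means reaching the top lane of the track. Success of scan~2 means leaving the track at the bottom.

The \emph{program} for block $n$ is the following ordered list of instructions.
\begin{enumerate}
\item[(P1)] If $n=t^{25}$ with $t$ even: $\ell\to\ell+1$ for $\ell=1,\dots,M$, and then $\ell\to\ell-1$ for $\ell=2M+1,\dots,M+2$.
\item[(P2)] If $n=t^{25}$ with $t$ odd: $\ell\to\ell+1$ for $\ell=2,\dots,M+1$.
\item[(P3)] The instructions (S1)--(S3) of scan~1, and then those of scan~2.
\item[(P4)] Unconditionally, $\ell\to\ell-1$ for $\ell=1,\dots,2M+1$.
\end{enumerate}
At the start of an epoch, (P1) sends the whole track to level $0$ of scan~1. At its midpoint, (P2) sends an unsuccessful run to level $0$ of scan~2 and leaves a successful run in lane $1$. Finally, (P4) moves a walker on the track up exactly once, so that it enters the next block with its lane number unchanged. Hence a walker that follows the program leaves the track exactly in an epoch that is fatal for its run.

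Number the instructions $j=1,2,\dots$ in order, and let $\ell_j\in\{1,\dots,2M+1\}$ be the lane on which instruction $j$ acts. We realize it by a \emph{gate} near column $n^4+jn^2$ of that lane. In all formulas for gate $j$,
\[
n=y+\ell_j\ge1,\qquad u=n^{1/q},\qquad X=x-n^4-jn^2 .
\]

\emph{Gates without a test.} Let $G_j=(2X)^{25}-n$ for (P1), let $G_j=(2X+1)^{25}-n$ for (P2), and let $G_j=X$ for an unconditional instruction. The gate is \emph{open} at the states with $G_j=0$, and \emph{shut} at all others. Its weight is
\[
W_j=\frac{r^{10}}{1+r^{20}G_j^2}.
\]

\emph{Gates with a test $(f,\delta)$.} The gate is \emph{open} at $(x,y)$ if $|X-f(n)|\le u^{-\delta-1}$, \emph{shut} if $|X-f(n)|\ge u^{-\delta+1}$, and \emph{ajar} otherwise. Write $f(n)=\tilde f(u)$, and let $e$ be the leading exponent of the Laurent polynomial $\tilde f$. Put
\[
G_j=u^{-e(q-1)}\prod_{\varpi^q=1}\bigl(X-\tilde f(\varpi u)\bigr),\qquad
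W_j=\frac{n^{40}}{1+(u^{\delta+1}G_j)^{40q}},
\]
where $\varpi$ runs over the complex $q$th roots of unity. The product is symmetric in the $q$th roots of $n$. It is therefore a Laurent polynomial in $n$ with coefficients in $\Q[x,\theta]$, and $W_j$ is a rational function of $(x,y,\theta)$.

In both cases, $W_j$ is positive on $\N_0^2\times\R^k$. Multiplying numerator and denominator by a positive integer and a power of $n$, we can write it as a quotient of integer polynomials whose denominator is at least $1$ on this set.

\begin{lemma}\label{le-gate}
Outside a finite set of states, $W_j\ge cr^{10}$ where gate $j$ is open, and $W_j\le Cr^{-10}$ where it is shut.
\end{lemma}

\begin{proof}
For gates without a test this holds because $G_j$ takes integer values. Consider a gate with a test.

Since $q$ is an odd prime not dividing $e$, the number $\varpi^e$ is not real when $\varpi\ne1$. For large $n$ and $\varpi\neq1$, we therefore have $|\operatorname{Im}\tilde f(\varpi u)|\ge cu^e$. Also $|\tilde f(\varpi u)|\le Cu^e$ for every $\varpi$. It follows that, for large $n$,
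\[
|G_j|\ge c\,|X-f(n)|\ \text{ for all }x,\qquad|G_j|\le C\,|X-f(n)|\ \text{ if }|X-f(n)|\le1 .
\]

At an open state, $u^{\delta+1}|G_j|\le C$ and $r\le Cn^4$. So $W_j\ge cn^{40}\ge cr^{10}$.

At a shut state with $x\le2n^4$, we have $u^{\delta+1}|G_j|\ge cu^2$ and $r\le Cn^4$. So $W_j\le Cn^{-40}\le Cr^{-10}$.

If $x>2n^4$, then $|G_j|\ge cr$, so $W_j\le Cr^{-40q}$. The last estimate also holds for each of the finitely many small $n$ once $x$ is large.
\end{proof}

Call a gate an \emph{up gate} or a \emph{down gate} according to the direction of its instruction. Define
\begin{equation}\label{weights}
\begin{aligned}
W_\rightarrow&=1,&\qquad W_\uparrow&=\sum_{\text{up gates}}W_j,\\
W_\leftarrow&=\frac{x\,r^{10}}{1+r^{20}y^2},&W_\downarrow&=y\Bigl(\frac{x}{(1+y)^5}\Bigr)^{110}+y\sum_{\text{down gates}}W_j .
\end{aligned}
\end{equation}
Let $\Pi\ge1$ be the product of all the denominators in \eqref{weights}, with those of the $W_j$ normalized as above. The transition rates are
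\[
\lambda_\omega=r^3\,\Pi\,W_\omega,\qquad\omega\in\{\rightarrow,\leftarrow,\uparrow,\downarrow\}.
\]
They are integer polynomials in $(x,y,\theta)$ and satisfy ($\mathbf{A2}$). The jump probabilities are proportional to the weights \eqref{weights}. Moreover $\Lambda\ge r^3$, so $\sum_z1/\Lambda(z)<\infty$.

\subsection{Proof of Proposition~\ref{pro-main}}\label{ss-end}

Call a state a \emph{gate point} if some gate is open or ajar there. For large $n$, gate $j$ has at most one such point in row $n-\ell_j$. It has one exactly when its instruction is allowed at $n$, and the point is open exactly when the instruction is compulsory. The point lies within $n^2/3$ of column $n^4+jn^2$, because every test function is $o(n^2)$.

Choose a large finite square $F_0$ containing the origin. Outside $F_0$, the gate points then lie in distinct columns, in the order of the program, and satisfy $y\ge2$ and $x\le(y-1)^{9/2}$. Declare the following jumps legal outside $F_0$:
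\begin{itemize}
\item on the axis $y=0$, the jump to the left;
\item at an open gate point, the vertical jump of that gate;
\item at an ajar gate point, the vertical jump of that gate and the jump to the right;
\item at any other state, the jump to the right if $x<y^{11/2}$, and the jump down if $x>y^{9/2}$.
\end{itemize}

\emph{Illegal jumps have summable probability.} The total weight is at least $1$. By Lemma~\ref{le-gate}, shut gates contribute $\rO(r^{-9})$ to the weights. For $y\ge1$ we have $W_\leftarrow\le r^{-9}$. The first term of $W_\downarrow$ is $\rO(r^{-12})$ when $x\le y^{9/2}$. So every illegal jump other than a jump to the right has weight $\rO(r^{-9})$.

The jump to the right has weight $1$. It is illegal only on the axis, at open gate points, and where $y\ge1$ and $x\ge y^{11/2}$. In each of these cases, a legal jump has weight at least $cr^{10}$. In the last case this follows from $x/(1+y)^5\ge x^{1/11}/32$. Hence $p(z)=\rO(r^{-9})$, which is summable over $\N_0^2$.

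\emph{Legal paths do not revisit a state.} A legal path that reaches the axis moves left along it until it enters $F_0$. Off the axis, $x$ never decreases. A jump up starts at a gate point, and the only legal jump after it is to the right. So there is no legal cycle.

Thus the assumptions of Lemma~\ref{le-legal} hold. In a late block, the lanes $0,\dots,2M+2$ lie in the region $x\le y^{9/2}$. There, a legal path moves to the right except at gate points. Therefore a legal path on the track follows the program for as long as it stays on the track.

\emph{The case $\theta\notin S$.} Start at $(N^4,N-M-1)$, where $N$ begins a late epoch. By Lemma~\ref{le-fatal}, every legal path from this state follows the program forever, so it stays in $\{x\ge N^4\}$. As $N$ is arbitrarily large, Lemma~\ref{le-legal}(ii) gives $\sup_z\E_z\zeta<\infty$.

\emph{The case $\theta\in S$.} Suppose that there is an infinite legal path. It never meets the axis, and it makes finitely many jumps in each column, so $x\to\infty$. If it made only finitely many jumps up, then $y$ would be bounded. For large $x$, only jumps down would then be legal, and the path would reach the axis. So the path visits gate points in arbitrarily late blocks.

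From one such visit on, it follows the program until it leaves the track. By Lemma~\ref{le-fatal}, it does leave the track, and enters lane $2M+2$. Off the axis, its lane number can decrease only at a gate point, and all gate points are on the track. So it never visits a gate point again. This contradiction shows that there is no infinite legal path, and Lemma~\ref{le-legal}(i) completes the proof. \qed

\subsection{Proof of Theorem~\ref{th-main}}

Clearly (iv) implies (ii) and (iii).

\emph{(ii) or (iii) implies (i).} Let $p_n(\theta)$ be the probability that the jump chain started at $0$ returns to $0$ within $n$ steps, and let $l_n(\theta)=\E_0\exp(-J_n)$. Both are finite sums over paths, of products of factors $\lambda_\omega/\Lambda$ and $\lambda_\omega/(1+\Lambda)$ respectively. So they are rational functions of $\theta$ without real poles. The recurrent phase and the non-explosive phase are
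\begin{equation}\label{phases}
\bigcap_a\bigcup_n\{p_n>1-1/a\}\qquad\text{and}\qquad\bigcap_a\bigcup_n\{l_n<1/a\}.
\end{equation}
These are $G_\delta$ sets. With integer coefficients they are effective, since Tarski's algorithm decides whether a rational box lies in one of the sets in braces.

\emph{(i) implies (iv) for $d=2$.} Let $V_1,V_2,\dots$ enumerate the rational open boxes of $\R^k$, and let $\langle\cdot,\cdot\rangle\colon\N^2\to\N$ be a computable bijection. Define $\widehat S\subseteq\R^k\times\R$ to consist of the pairs $(\theta,\theta')$ such that, for every $a$, there is a $j$ with $\theta\in V_j$ and with the fractional part of $10^{\langle a,j\rangle-1}\theta'$ in $(1/2,1)$. This is an effective $G_\delta$ set.

Given $S=\bigcap_aO_a$, let $\theta'\in(0,1)$ have decimal digit $7$ in position $\langle a,j\rangle$ if $V_j\subseteq O_a$, and digit $2$ otherwise. Then $S$ is the section of $\widehat S$ at $\theta'$. Apply Proposition~\ref{pro-main} to $\widehat S$ and substitute this value of $\theta'$. The degree of the resulting family is bounded independently of $S$.

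For the effective version, let $O_{i,a}$ be the open sets enumerated by the $i$th algorithm. Apply Proposition~\ref{pro-main} to
\[
\bigcap_a\bigcup_i\ O_{i,a}\times(i-\tfrac12,i+\tfrac12),
\]
whose section at the integer $i$ is $\bigcap_aO_{i,a}$. Substituting $i$ keeps the coefficients integral and the degree bounded.

\emph{Higher dimensions.} Add $d-2$ independent coordinates with birth rate $1$ and death rate $x^2$. Each is implosive by \cite[Theorem~3.9]{XHW}, since it has $\alpha<0$ and $R>1$. For $\theta\notin S$, the bound on the life time persists.

For an implosive chain and $t\ge2\sup_z\E_z\tau_o$, Markov's inequality gives
\begin{equation}\label{doeblin}
\inf_z\bP_z(Y_t=o)\ge\tfrac12\exp(-\Lambda(o)t)>0 .
\end{equation}
For $\theta\in S$, the product chain inherits a positive lower bound of this kind for every state $o$. Such a bound implies $\sup_z\E_z\tau_o<\infty$. \qed

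\subsection{Proof of Theorem~\ref{th-qsd}}

The planar families above are sections of families from Proposition~\ref{pro-main}, so they satisfy its conclusions.

Let $\theta\in S$. Inequality \eqref{doeblin} is Doeblin's condition, which gives uniform exponential ergodicity. Recurrence gives certain absorption. Given $\psi>0$, choose a finite set $F$ containing the origin and its neighbours, such that $\sup_z\E_z\tau_F\le1/(2\psi)$. The Markov property gives $\E_z\tau_F^n\le n!\,(2\psi)^{-n}$. Hence $f(z)=\E_z\exp(\psi\tau_F)$ takes values in $[1,2]$. Redefine $f(0)=0$. A first step decomposition shows that $\mathcal Lf=-\psi f$ outside $F$, where $\mathcal L$ is the generator. Since $\N_0^2\setminus\{0\}$ is irreducible, Proposition~\ref{app-qsd} applies.

Let $\theta\notin S$. The chain is transient, and $\N_0^2\setminus\{0\}$ is irreducible. So from every non-zero state it avoids the origin with positive probability, and on that event it explodes. Thus absorption is not certain. Moreover, for every initial distribution and large $t$, the conditional law of $Y_t$ given $\tau_0>t$ has total mass less than one on $\N_0^2\setminus\{0\}$. So there is no QSD. \qed

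\subsection{Proof of Theorem~\ref{th-undec}}

Let $T=\{i\colon\forall a\,\exists j\ C(i,a,j)\}$ be $\Pi^0_2$-complete. Let $O_a$ be the union of the intervals $(i-\frac12,i+\frac12)$ for which $C(i,a,j)$ holds for some $j$. Then $S=\bigcap_aO_a$ is an effective $G_\delta$ set with $S\cap\N=T$. Apply Theorems~\ref{th-main} and \ref{th-qsd}. An algorithm for any of the listed properties would decide $T$. Finally, \eqref{phases} shows that recurrence and non-explosivity of a process with integer coefficients are $\Pi^0_2$ statements. \qed

\appendix

\section{Classical results used in the proofs}

\begin{proposition}[Davis, Putnam, Robinson and Matiyasevich; see \cite{Mat}]\label{app-dprm}
Every r.e.\ subset of $\Z^n$ is the projection to the first $n$ coordinates of the set of integer zeros of a polynomial with integer coefficients.
\end{proposition}

\begin{proposition}[van der Corput; {\cite[Theorem~5.11]{Tit}}]\label{app-vdc}
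Let $\varphi$ be real and $C^3$ on an interval $I$ of length $l\ge1$, with $0<\lambda\le|\varphi'''|\le C\lambda$. Then
\[
\sum_{n\in I\cap\Z}\exp(2\pi\mathrm{i}\varphi(n))=\rO\bigl(l\lambda^{1/6}+l^{1/2}\lambda^{-1/6}\bigr),
\]
where the implied constant depends only on $C$.
\end{proposition}

\begin{proposition}[Erd\H{o}s, Tur\'an and Koksma; {\cite[Theorem~1.21]{DT}}]\label{app-etk}
Let $x_1,\dots,x_l\in\R^K$ and $H\in\N$. For every box in $[0,1)^K$, the proportion of the points lying in it modulo one differs from its volume by at most
\[
C_K\Bigl(\frac1H+\sum_{\kappa\in\Z^K,\ 0<|\kappa|\le H}\ \prod_{j=1}^K\frac1{\max(1,|\kappa_j|)}\,\Bigl|\frac1l\sum_{n=1}^l\exp(2\pi\mathrm{i}\,\kappa\cdot x_n)\Bigr|\Bigr).
\]
The supremum of this difference over all boxes is the discrepancy.
\end{proposition}

The last result is a special case of a criterion of Champagnat and Villemonais \cite[Theorem~5.1]{CV}, in the form recalled in \cite[Appendix~A]{XHW}.

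\begin{proposition}\label{app-qsd}
Consider a non-explosive CTMC on a countable set with generator $\mathcal L$ and an absorbing state $0$. Assume that the other states communicate, that absorption is certain, and that the rates of jumping to $0$ are bounded. Suppose that for every $\psi>0$ there are a finite set $F\ni0$ and a bounded function $f$ with $f(0)=0$, with $f\ge1$ elsewhere, and with $\mathcal Lf\le-\psi f$ outside $F$. Then there is a unique QSD, and it is uniformly exponentially ergodic.
\end{proposition}

\end{document}
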